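\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Def}{\operatorname{Def}}

\begin{document}
\title{Uniqueness of the Helicity Identity and Critical Invariants of the
Incompressible Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every smooth first integral of the three-dimensional
incompressible Euler equations on an open subset of $H^s(\R^3)\setminus\{0\}$,
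$\frac12\le s<\frac56$, is locally a function of the energy and the helicity.
No locality, symmetry or polynomial structure is assumed. In this class, the
helicity identity of Lei, Lin and Zhou therefore generates all critical energy
identities of the Navier-Stokes equations. We also classify the smooth
translation invariant hypersurfaces preserved by the Euler flow. As
applications, the only smooth symmetric regions which trap Navier-Stokes
solutions at all Reynolds numbers are energy balls, and no polynomial Lyapunov
functional on $H^{\frac12}$ controls a critical norm.
\end{abstract}

\section{Introduction}

Smooth solutions of the three-dimensional (3D) Navier-Stokes equations can blow
up under a smooth force, by recent work of OpenAI (see \cite{LR} for an
account). Without a force, the regularity problem \cite{F} remains open as far
as we know. A classical strategy for it is to look for a controlled quantity
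which is coercive and, unlike the energy, is not supercritical; see \cite{T1}.
Lei, Lin and Zhou \cite{LLZ} extracted a critical identity from the helicity.
It is coercive as long as one helical component of the velocity dominates.

This leaves two questions. Is there another critical identity, perhaps
nonlinear and nonlocal, with better coercivity? And is there a form of helical
dominance which the flow preserves? In this paper we answer both in the
negative, for smooth functionals at the critical regularity and somewhat above
it.

Let $\PP$ be the Leray projection and
$B(v,w)=\PP(v\cdot\nabla w+w\cdot\nabla v)$. The Navier-Stokes equations on
$\R^3$ read
\begin{equation}\label{NS}
\partial_tu+\tfrac12B(u,u)=\nu\Delta u,\qquad \nabla\cdot u=0,
\end{equation}
and $\nu=0$ gives the Euler equations. We write $X^s$ for the real
divergence-free fields in $H^s(\R^3)$ and $X^\infty=\bigcap_sX^s$. A smooth
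solution is one with values in $X^\infty$. The natural scaling acts on data by
$u_\lambda(x)=\lambda u(\lambda x)$, and a functional is critical if it is
invariant under this action.

Set $D=\sqrt{-\Delta}$ and $u_\pm=\frac12(u\pm D^{-1}\curl u)$. The energy and
the helicity are
\[
E(u)=\int|u|^2dx,\qquad
\HH(u)=\int u\cdot\curl u\,dx=\|D^{\frac12}u_+\|_{L^2}^2-\|D^{\frac12}u_-\|_{L^2}^2 .
\]
The identity of \cite{LLZ} states that
\begin{equation}\label{LLZ}
\HH(u(t))+2\nu\int_0^t\big(\|D^{\frac32}u_+\|_{L^2}^2-\|D^{\frac32}u_-\|_{L^2}^2\big)d\tau=\HH(u_0).
\end{equation}
It holds because the nonlinearity does not contribute to the evolution of
$\HH$. In general, we call $F$ a \emph{first integral} if
\begin{equation}\label{FI}
dF(u)[B(u,u)]=0
\end{equation}
for all $u\in X^\infty$ in its domain. Equivalently, $F$ is constant along
smooth Euler solutions. Derivatives are in the sense of Fr\'echet, and $dF(u)$
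is identified with a divergence-free field by the $L^2$ pairing.
\emph{Throughout the paper $\frac12\le s<\frac56$.} Our main result is the
following.

\begin{thm}[Uniqueness of Energy and Helicity]\label{thm1}
Let $\mathcal U\subset X^s\setminus\{0\}$ be open and let
$F\in C^\infty(\mathcal U)$ be a first integral. Then
\begin{equation}\label{span}
dF(u)\in\operatorname{span}\{u,\curl u\}
\end{equation}
for every $u\in\mathcal U$. Hence $F=\Phi(E,\HH)$ locally, for a smooth
function $\Phi$ of two variables. If $\mathcal U=X^s\setminus\{0\}$, this
representation is global.
\end{thm}

Suppose that $F\in C^\infty(X^s)$ satisfies an identity
$F(u(t))+\nu\int_0^t\mathcal G(u)\,d\tau=F(u_0)$ for all $\nu>0$ and all smooth
solutions, with $\mathcal G$ continuous on $X^\infty$ and independent of $\nu$.
Differentiating at $t=0$ gives \eqref{FI}. So the identity follows from the
energy identity and \eqref{LLZ} by the chain rule. If $F$ is critical, then it
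is a function of $\HH$ alone, because $E(u_\lambda)=\lambda^{-1}E(u)$.

\begin{rem}
For $s>\frac12$, the space $H^s$ embeds into $\dot H^{\frac12}$, $L^3$,
$BMO^{-1}$ and $\dot B^{-1+3/p}_{p,q}$ for $p\ge2$. The theorem thus applies,
by restriction, to smooth functionals on each of these critical spaces. It is
also a local statement. A vector field in $\R^d$ has $d-1$ independent first
integrals near any point where it does not vanish, whereas the Euler equations
have only two near any nonzero point of $X^s$.
\end{rem}

\begin{rem}
The proof of Theorem \ref{thm1} uses only eight derivatives of $F$. For $C^8$
functionals some upper bound on $s$ is necessary. Indeed, near a field whose
vorticity $\omega$ has a nondegenerate zero, the value of $\det\nabla\omega$ at
that zero is a first integral. It is of class $C^8$ on $H^s$ for
$s>\frac{23}2$, and it violates \eqref{span}. We do not know the optimal range
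of $s$.
\end{rem}

A conditional estimate needs only an invariant region rather than a conserved
quantity. The next theorem shows that a single invariant level set is already
rigid.

\begin{thm}\label{thm2}
Let $F\in C^\infty(X^s\setminus\{0\})$ be translation invariant, and let
$dF\neq0$ on $\Sigma=\{F=0\}$. Suppose that \eqref{FI} holds on
$\Sigma\cap X^\infty$. Then \eqref{span} holds on $\Sigma$, and $\Sigma$ is a
union of joint level sets of $E$ and $\HH$.
\end{thm}

We apply these results to \emph{a priori} inequalities for \eqref{NS}. A
polynomial on $X^s$ means a finite sum of bounded multilinear forms evaluated
on the diagonal.

\begin{thm}\label{thm3}
{\rm(i)} Let $F\in C^\infty(X^s\setminus\{0\})$ be even and translation
invariant. Suppose that $\Sigma=\{F=0\}$ is nonempty and that $dF\ne0$ on
$\Sigma$. If, for every $\nu>0$, smooth solutions of \eqref{NS} starting in
$\{F\le0\}$ stay there for a short time, then $\{F\le0\}=\{0<E\le c\}$ for some
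$c>0$.

{\rm(ii)} Let $\nu=1$. Let $P$ be a nonconstant polynomial on $X^s$ which is
bounded below and nonincreasing along smooth solutions of \eqref{NS}. Then its
leading homogeneous part is $cE^m$ for some $c>0$ and $m\ge1$. If $s=\frac12$,
then moreover
\[
\lim_{\lambda\to\infty}P(u_\lambda)=P(0)\qquad\text{for every }u\in X^{\frac12}.
\]
In particular, $P$ controls no critical norm.
\end{thm}

\begin{rem}
If $F$ is homogeneous in the amplitude of $u$, then invariance of $\{F\le0\}$
for one viscosity implies invariance for all. Part (i) therefore excludes every
even, translation invariant cone with smooth boundary. This covers the cone
$\|u_-\|_{\dot H^{1/2}}\le\varepsilon\|u_+\|_{\dot H^{1/2}}$ and all of its
nonlinear or nonlocal modifications of this kind. By contrast, helicity is
coercive and gives global regularity if $u_-$ is removed from the equations, as
shown by Biferale and Titi \cite{BT}.

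Our results do not decide the regularity problem. They leave open functionals
which are not smooth, non-polynomial functionals adapted to a fixed viscosity,
and the range $s\ge\frac56$.
\end{rem}

\begin{rem}
The earlier uniqueness results known to us make a structural assumption on the
invariant. Serre \cite{S} classified the conserved integrals of local densities
depending on $u$ and $\nabla u$. Kudryavtseva \cite{Ku} and Enciso,
Peralta-Salas and Torres de Lizaur \cite{EPT} characterized the helicity among
sufficiently regular \emph{Casimirs}. These are functionals invariant under all
volume-preserving rearrangements of the vorticity. In Theorem \ref{thm1}, $F$
is invariant only under the single vector field $B(u,u)$, and it need not be
local. In strong topologies, other conserved quantities were constructed by
Khesin, Kuksin and Peralta-Salas \cite{KKP}. A barrier of a different kind,
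based on a modified equation, is due to Tao \cite{T2}.
\end{rem}

Let us describe the proof. We differentiate \eqref{FI} at a smooth field $u$,
in directions concentrated at scale $\ell$ near a point $x$. Three
differentiations show that the Hessian $d^2F(u)$ is almost conserved by the
self-interaction of the small scales. We show that such a form must be a
combination of helicity, of size $\ell^2$, and energy, of size $\ell^3$. The
error comes from higher derivatives of $F$ and is essentially of size
$\ell^{1+3(3/2-s)}$. It is smaller than $\ell^3$ exactly when $s<\frac56$,
which is the exponent of Sulem and Frisch \cite{SF} for energy conservation.

Two differentiations of \eqref{FI} then compare the Hessian with the Reynolds
stress of the perturbation. Writing $\Def$ for the symmetric gradient, we obtain
\[
\Def\big(dF(u)-\alpha\curl u\big)=\beta(x)\Def u
\]
with a constant $\alpha$. For generic $u$, the Saint-Venant compatibility
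conditions force $\beta$ to be constant too.

Some of the ingredients are classical. Conservation of energy and helicity in
each triad of wave vectors goes back to Kraichnan \cite{Kr}; see also
\cite{W}. Ruling out extra invariants through a functional equation for their
symbols is in the spirit of Zakharov and Schulman \cite{ZS}. We also use the
averaging trick for Cauchy's functional equation, a dyadic iteration of
Campanato type, and the fact, familiar from convex integration, that stresses
of waves span all symmetric matrices.

Section 2 contains the algebraic statement about triads. In section 3 we derive
the small-scale expansion of the Hessian. Theorems \ref{thm1} and \ref{thm2}
are proved in section 4, and Theorem \ref{thm3} in section 5.

\section{Structure of Triad Interactions}

Let $\mathcal S_n$ be the space of Schwartz maps
$(\R^3)^n\to(\mathbb C^3)^{\otimes n}$, written as
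$\Theta(y)=\int\hat\Theta(k)e^{i\sum k_j\cdot y_j}dk$. A bounded $n$-linear
form on $X^s$ defines a continuous functional on $\mathcal S_n$: we complexify
it, compose it with $\PP$ in each argument, and expand $\Theta$ in products of
Hermite functions. We use $E$ and $\HH$ also for the bilinear forms
$\int v\cdot w$ and $\int v\cdot\curl w$.

We need two spaces of tensors which are divergence-free in each variable. The
space $\DD_2$ consists of the symmetric such $\Theta\in\mathcal S_2$ with
$\hat\Theta$ compactly supported in $\{k_1,k_2\ne0\}$. The space $\DD_3$
consists of such $\Xi\in\mathcal S_3$ with $\hat\Xi$ compactly supported where
all $k_i$ and all $k_i+k_j$ are nonzero. By a Fourier series expansion of
$\hat\Theta$ or $\hat\Xi$, each of these tensors is a rapidly convergent sum of
products of divergence-free Schwartz fields. Multilinear identities for such
fields therefore extend to $\DD_2$ and $\DD_3$.

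Define $\sB:\DD_3\to\DD_2$ and $\sD_j:\mathcal S_n\to\mathcal S_n$ by
\[
\sB(w_1\otimes w_2\otimes w_3)=\sum_{\rm cyclic}w_1\odot B(w_2,w_3),\qquad
\sD_j=\sum_{i=1}^n\frac{\partial}{\partial y_{i,j}},
\]
where $\odot$ is the symmetrized tensor product. Finally let
\[
\NN=\{\Theta\in\DD_2:\ E(\Theta)=\HH(\Theta)=0\}.
\]
Note that $\sD_j\DD_2\subset\NN$, by translation invariance of $E$ and $\HH$.

\begin{prop}\label{prop-triad}
Every $\Theta\in\NN$ can be written as
\[
\Theta=\sB\Xi+\sum_{j=1}^3\sD_j\Theta_j,\qquad
\Xi\in\DD_3,\quad\Theta_j\in\DD_2,\quad\HH(\Theta_j)=0 .
\]
\end{prop}

We first record some formulas. A \emph{triad} is a triple of nonzero vectors
with $k_1+k_2+k_3=0$. Up to a factor $i$, the action of $B$ on plane waves is
the map $b:k_2^\perp\otimes k_3^\perp\to k_1^\perp$ given by
\[
b(a_2\otimes a_3)=\PP_{k_1}\big[(a_2\cdot k_3)a_3+(a_3\cdot k_2)a_2\big],
\]
where $\PP_{k_1}$ is the projection onto $k_1^\perp$. It vanishes on collinear
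triads. For a noncollinear triad let $n$ be a unit normal to its plane, and put
\[
t_i=n\times k_i,\qquad \sigma=n\cdot(k_1\times k_2)\ne0,\qquad
\mu=\frac{|k_2|^2-|k_3|^2}{|k_1|^2}.
\]
Then $t_1\cdot k_2=t_2\cdot k_3=t_3\cdot k_1=\sigma$, and the products in the
opposite order equal $-\sigma$. Hence
\begin{equation}\label{b}
\begin{gathered}
b(n\otimes n)=0,\qquad b(t_2\otimes n)=\sigma n,\qquad b(n\otimes t_3)=-\sigma n,\\
b(t_2\otimes t_3)=\sigma\PP_{k_1}(t_3-t_2)=\sigma\mu t_1,
\end{gathered}
\end{equation}
and likewise after cyclic permutations.

\begin{proof}[Proof of Proposition \ref{prop-triad}]
Let $\Lambda$ be a linear functional on $\DD_2$, not assumed continuous, which
vanishes on $\sB\DD_3$ and on each $\sD_j(\ker\HH)$. By linear algebra, it
suffices to show that $\Lambda$ is a combination of $E$ and $\HH$.

\emph{Step 1: reduction to a translation invariant functional.}
We have $\Lambda\circ\sD_j=c_j\HH$ for some $c\in\mathbb C^3$. Put
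\[
\HH_c(v,w)=\frac12\int(c\cdot y)(v\cdot\curl w+w\cdot\curl v)\,dy,\qquad
\Lambda_0=\Lambda+\HH_c .
\]
Integration by parts gives $\HH_c\circ\sD_j=-c_j\HH$, so
$\Lambda_0\circ\sD_j=0$. By Hadamard's lemma, an element of $\DD_2$ whose
Fourier transform vanishes on $\{k_1+k_2=0\}$ belongs to $\sum_j\sD_j\DD_2$.
Thus $\Lambda_0(\Theta)$ depends only on the \emph{trace}
$m(\xi)=\hat\Theta(\xi,-\xi)$, and we write it as $\Lambda_0(m)$. The traces
are exactly the functions $m\in C_c^\infty(\R^3\setminus\{0\})$ with
$m(\xi)\in\xi^\perp\otimes\xi^\perp$ and $m(-\xi)=m(\xi)^T$.

The local helicity balance for the Euler equations is
$\partial_t(w\cdot\omega)+\nabla\cdot J(w)=0$, where
\[
J(w)=(w\cdot\omega)w+\big(p-\tfrac12|w|^2\big)\omega,\qquad
\omega=\curl w,\quad -\Delta p=\partial_i\partial_j(w_iw_j).
\]
It gives $\HH_c(w,B(w,w))=-c\cdot\int J(w)$. Let $\mathcal J$ be the symmetric
trilinear form associated with $\int J(w)$. It is translation invariant, and
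its symbol is smooth on the set of triads. By polarization,
\begin{equation}\label{flux}
\Lambda_0(\sB\Xi)=-3c\cdot\mathcal J(\Xi),\qquad\Xi\in\DD_3.
\end{equation}
Both sides depend only on the restriction $Z$ of $\hat\Xi$ to triads. This can
be any smooth compactly supported function with values in
$k_1^\perp\otimes k_2^\perp\otimes k_3^\perp$. The trace of $\sB\Xi$ is the
symmetrization of
\begin{equation}\label{trace}
i\int(\mathrm{id}\otimes b)Z(\xi,k_2,-\xi-k_2)\,dk_2+\text{two cyclic terms}.
\end{equation}

\emph{Step 2: $\Lambda_0$ has a smooth symbol.}
Fix $R>2$ and let $A=\{R^{-1}<|\xi|<R\}$. Let $Y$ be the space of traces with
compact support in $A$, and let $\overline Y$ be its closure in $L^2$. Choose a
smooth compactly supported function $\chi\ge0$ on triads such that
\begin{itemize}
\item $k_2,k_3\in A$ on the support of $\chi$;
\item $\chi>0$ when $k_1\in\overline A$ and $|k_2|=|k_3|=\frac34R$.
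\end{itemize}
For a given $k_1\in\overline A$, the latter triads are noncollinear and their
normals span $k_1^\perp$. By \eqref{b}, the operator
$\Gamma(k_1)=\int\chi\,bb^*dk_2$ is invertible on $k_1^\perp$. For $m\in Y$ put
\[
Z_m=-i\chi\,(\mathrm{id}\otimes b^*\Gamma^{-1})\,m(k_1).
\]
The first term of \eqref{trace} then equals $m$. In the other two terms the
variable $k_1$ is integrated out. So the trace is $m+Km$, where $K$ is an
integral operator with a smooth kernel, whose values are supported in a fixed
compact subset of $A$. In particular $K$ is compact on $\overline Y$ and
$K\overline Y\subset Y$. By \eqref{flux},
\begin{equation}\label{fred}
\Lambda_0(m+Km)=\int h\cdot m\,d\xi,\qquad m\in Y,
\end{equation}
with $h$ smooth on $\overline A$.

The range of $I+K$ in $\overline Y$ is closed and has a finite-dimensional
complement $Y_0$, which we may choose inside $Y$. Any $m'\in Y$ can be written
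as $(I+K)m+m_0$ with $m_0\in Y_0$ and
$\|m\|_{L^2}+\|m_0\|_{L^2}\le C\|m'\|_{L^2}$. Here $m=m'-m_0-Km$ lies in $Y$.
So \eqref{fred} gives $|\Lambda_0(m')|\le C\|m'\|_{L^2}$, and
$\Lambda_0(m)=\int q\cdot m$ for some $q\in L^2(A)$. By \eqref{fred} again,
$q=h-K^tq$ is smooth.

Since $R$ is arbitrary, $\Lambda_0$ is given by a bilinear form $q(\xi)$ on
$\xi^\perp$ which is smooth in $\xi\ne0$ and satisfies $q(-\xi)=q(\xi)^T$.
Identity \eqref{flux} now says that, for every triad and all
$a_i\in k_i^\perp$,
\begin{equation}\label{sym}
\sum_{\rm cyclic}q(k_1)\big(a_1,b(a_2\otimes a_3)\big)
\end{equation}
is a fixed nonzero multiple of the symbol of $c\cdot\mathcal J$.

\emph{Step 3: $c=0$.}
On collinear triads \eqref{sym} vanishes, hence so does the symbol of
$c\cdot\mathcal J$. Therefore $c\cdot J(w)$ has zero mean for every shear flow
$w$ which is a trigonometric polynomial of mean zero. For
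$w=(\cos y_3,\sin2y_3,0)$ one has $p=0$, and the mean of $J(w)$ is
$(-\frac12,0,0)$. Rotating this example gives $c=0$. Thus $\Lambda=\Lambda_0$,
and \eqref{sym} vanishes identically.

\emph{Step 4: solution of the triad equation.}
Take $(a_1,a_2,a_3)=(n,n,t_3)$ in \eqref{sym}. By \eqref{b},
\[
q(k_1)(n,n)=q(k_2)(n,n)
\]
for all noncollinear $k_1,k_2\perp n$. So $S(a)=q(k)(a,a)$ does not depend on
the choice of $k\perp a$. The function $S$ is a quadratic form on every plane.
By the parallelogram law it is a quadratic form on $\R^3$, whose polarization
we also denote by $S$. Consequently
\[
q(k)(a,a')=S(a,a')+g(k)\det(k,a,a'),\qquad g(-k)=g(k).
\]

Next take $(a_1,a_2,a_3)=(n,t_2,t_3)$, which gives
\[
\mu\,q(k_1)(n,t_1)+q(k_2)(t_2,n)-q(k_3)(t_3,n)=0.
\]
We have $\det(k_i,n,t_i)=-|k_i|^2$ and
$\mu t_1+t_2-t_3=-2\sigma k_1/|k_1|^2$. With $g_i=g(k_i)$, the equation becomes
\[
|k_2|^2(g_2-g_1)-|k_3|^2(g_3-g_1)=\frac{2\sigma}{|k_1|^2}S(n,k_1).
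\]
If every $k_i$ is replaced by $-k_i$, the left side is unchanged and the right
side changes sign. So both vanish.

From the right side, $S(n,k_1)=0$ whenever $n\perp k_1$. Hence $S$ is a
multiple of the Euclidean product. From the left side with $|k_2|=|k_3|$, the
function $g$ is radial. Taking then $|k_1|=|k_2|$ gives $g_3=g_1$ whenever
$0<|k_3|<2|k_1|$, so $g$ is constant. Thus $q$ is a combination of the symbols
of $E$ and $\HH$.
\end{proof}

\section{Small-Scale Properties of the Hessian}

We treat Theorems \ref{thm1} and \ref{thm2} together. Near a given point $u_*$,
we replace $F$ by functionals $f$ whose derivatives along translations are
again smooth.

\emph{Case I (Theorem \ref{thm1}).} Let $\tau_yu=u(\cdot-y)$. For
$\varphi\in C_c^\infty(\R^3)$ supported in a fixed small ball around the
origin, put
\[
F_\varphi(u)=\int\varphi(y)F(\tau_yu)\,dy .
\]
These functionals are smooth first integrals on a neighbourhood $\mathcal V$ of
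$u_*$. Integration by parts in $y$ gives
$dF_\varphi(u)[\partial_ju]=F_{\partial_j\varphi}(u)$. Let $\mathcal F$ be the
family of all $F_\varphi$, and set $\gamma=0$.

\emph{Case II (Theorem \ref{thm2}).} Let $u_*\in\Sigma$ and choose
$z\in X^\infty$ with $dF(u_*)[z]\neq0$. The implicit function theorem gives a
smooth $f$ on a neighbourhood $\mathcal V$ of $u_*$ such that
$\pi u:=u-f(u)z\in\Sigma$. It vanishes exactly on $\Sigma\cap\mathcal V$, and
$df(u)$ is a nonzero multiple of $dF(\pi u)$. For smooth $u$, the form $df(u)$
therefore annihilates $\partial_j\pi u$ and $B(\pi u,\pi u)$. The first fact
gives $df(u)[\partial_ju]=f(u)\,df(u)[\partial_jz]$. Let $\mathcal F=\{f\}$ and
\[
\gamma(u)=df(u)[B(u,z)]-\tfrac12f(u)\,df(u)[B(z,z)].
\]

In both cases $\frac12df(u)[B(u,u)]=f(u)\gamma(u)$ for $f\in\mathcal F$ and
$u\in\mathcal V\cap X^\infty$. Differentiating in directions
$\zeta_1,\dots,\zeta_n\in X^\infty$ gives
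\begin{equation}\label{leib}
\sum_{i<j}d^{n-1}f[B(\zeta_i,\zeta_j),\dots]+\sum_id^nf[B(u,\zeta_i),\dots]
+\tfrac12d^{n+1}f[B(u,u),\dots]=d^n(f\gamma)[\zeta_1,\dots,\zeta_n].
\end{equation}
The dots stand for the remaining directions.

For the rest of this section we fix $u\in\mathcal V\cap X^\infty$, with
$u\in\Sigma$ in Case II. A \emph{basic form} is a form
\[
(w_1,\dots,w_n)\mapsto d^{m+n}f(u)[v_1,\dots,v_m,w_1,\dots,w_n],
\qquad f\in\mathcal F,\quad v_a\in X^\infty,\quad m\ge0.
\]
Let $\MM_n$ be the span of the $n$-linear forms which are basic or are tensor
products of basic forms. All of these are bounded on $X^s$. Define
$\nabla_jM=-M\circ\sD_j$. Differentiating the formulas for
$df(u)[\partial_ju]$ shows that
\begin{equation}\label{closed}
M\in\MM_n\quad\Longrightarrow\quad\nabla_jM\in\MM_n .
\end{equation}
In particular, an element of $\MM_1$ has all its derivatives in $H^{-s}$, and
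so is given by a field in $X^\infty$.

Fix $\kappa\le\frac32-s$ with $\frac23<\kappa<1$. This is where $s<\frac56$ is
used. For $x\in\R^3$ and $\ell\in\{1,\frac12,\frac14,\dots\}$, write
\[
\Theta^{\ell}(y_1,\dots,y_n)=\Theta\Big(\frac{y_1-x}\ell,\dots,\frac{y_n-x}\ell\Big).
\]
All estimates below are uniform in $x$. Since
$\|W^\ell\|_{H^s}\le\ell^\kappa\|W\|_{H^s}$, every bounded $n$-linear form
satisfies
\begin{equation}\label{apriori}
M(\Theta^\ell)=O(\ell^{n\kappa}),
\end{equation}
uniformly for $\Theta$ in bounded subsets of $\mathcal S_n$.

If $G\in X^\infty$ and $M'$ is a linear form bounded on some Sobolev space,
then
\begin{equation}\label{negl}
(G\otimes M')(\Theta^\ell)=O(\ell^N)\qquad\text{for all $N$ and all $\Theta\in\DD_2$.}
\end{equation}
Indeed, $\Theta$ is an arbitrarily high power of $\Delta_{y_1}$ applied to a
Schwartz tensor, and these derivatives can be moved onto $G$.

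Let $\LL_v$ be the sum, over the arguments of a tensor, of the operator
$w\mapsto v\cdot\nabla w+w\cdot\nabla v$. Then
\begin{equation}\label{freeze}
\LL_v(\Theta^\ell)=\sum_jv_j(x)\sD_j(\Theta^\ell)+(\LL_{v_\ell}\Theta)^\ell,
\qquad v_\ell(y)=\frac{v(x+\ell y)-v(x)}\ell .
\end{equation}
For $v\in X^\infty$, the tensors $\LL_{v_\ell}\Theta$ are bounded in
$\mathcal S_n$.

\begin{lem}\label{lem-cubic}
If $Q\in\MM_2$ and $\Xi\in\DD_3$, then $Q((\sB\Xi)^\ell)=O(\ell^{1+3\kappa})$.
\end{lem}

\begin{proof}
For a product of linear forms this follows from \eqref{negl}. So let
$Q=d^{m+2}f(u)[v_1,\dots,v_m,\cdot,\cdot]$, and apply \eqref{leib} to the
directions $v_1,\dots,v_m,w_1,w_2,w_3$. The terms containing some $B(w_i,w_j)$
add up to $Q(\sB(w_1\otimes w_2\otimes w_3))$.

The other terms on the left add up to a form in $\MM_3$ and forms
$T\circ\LL_v$, with $T\in\MM_3$ and $v\in\{u,v_1,\dots,v_m\}$. In Case II the
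right side contributes forms in $\MM_3$ and forms $M'\otimes(M''\circ\LL_z)$.
Here $M'$ is a scalar or a basic form, and $M''$ is a basic form in the
remaining arguments.

We evaluate these terms on $\Xi^\ell$. By \eqref{freeze}, a factor
$M\circ\LL_v$ splits into $-\sum_jv_j(x)\nabla_jM$, and $M$ acting on the
rescaling of a bounded family of tensors. By \eqref{closed} and
\eqref{apriori}, every term is $O(\ell^{3\kappa})$. Since
$\sB(\Xi^\ell)=\ell^{-1}(\sB\Xi)^\ell$, the lemma follows.
\end{proof}

\begin{prop}\label{prop-exp}
For each $Q\in\MM_2$ there are a constant $\alpha$ and a function $\beta$ on
$\R^3$ such that, for all $\Theta\in\DD_2$,
\begin{equation}\label{exp}
Q(\Theta^\ell)=\alpha\ell^2\HH(\Theta)+\beta(x)\ell^3E(\Theta)+O(\ell^{1+3\kappa}).
\end{equation}
In particular $Q(\Theta^\ell)=o(\ell^3)$ for $\Theta\in\NN$.
\end{prop}

\begin{proof}
Choose real $\Theta_E,\Theta_\HH\in\DD_2$ dual to $E$ and $\HH$, and put
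\[
\alpha_\ell(x)=\ell^{-2}Q(\Theta_\HH^\ell),\qquad
\beta_\ell(x)=\ell^{-3}Q(\Theta_E^\ell).
\]
The tensors $\Theta_\HH(2\,\cdot)-\frac14\Theta_\HH$ and
$\Theta_E(2\,\cdot)-\frac18\Theta_E$ belong to $\NN$. So if
$Q(\Theta^\ell)=O(\ell^\theta)$ for all $\Theta\in\NN$, then
\begin{equation}\label{dyadic}
\alpha_{\ell/2}-\alpha_\ell=O(\ell^{\theta-2}),\qquad
\beta_{\ell/2}-\beta_\ell=O(\ell^{\theta-3}).
\end{equation}
For $\Theta\in\NN$, Proposition \ref{prop-triad} and Lemma \ref{lem-cubic} give
\begin{equation}\label{reduce}
Q(\Theta^\ell)=-\ell\sum_j(\nabla_jQ)(\Theta_j^\ell)+O(\ell^{1+3\kappa}),
\qquad\HH(\Theta_j)=0 .
\end{equation}

We use \eqref{reduce} twice. First, by \eqref{apriori}, we may take
$\theta=1+2\kappa<3$. Summing \eqref{dyadic} gives
$\beta_\ell=O(\ell^{2\kappa-2})$. Since $\ker\HH$ is spanned by $\NN$ and
$\Theta_E$, we get
\[
Q(\Theta^\ell)=O(\ell^{1+2\kappa})\qquad\text{whenever }\HH(\Theta)=0.
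\]
This holds for every form in $\MM_2$, and in particular for $\nabla_jQ$. We
insert it into \eqref{reduce}. As $2+2\kappa>1+3\kappa$, we may now take
$\theta=1+3\kappa>3$.

By \eqref{dyadic}, the functions $\alpha_\ell$ and $\beta_\ell$ converge
uniformly, with errors $O(\ell^{3\kappa-1})$ and $O(\ell^{3\kappa-2})$. This
gives \eqref{exp} with $\alpha$ possibly depending on $x$. Finally,
$\sD_j\Theta_\HH\in\NN$, and therefore
\[
\partial_{x_j}\alpha_\ell=-\ell^{-3}Q\big((\sD_j\Theta_\HH)^\ell\big)
=O(\ell^{3\kappa-2})\longrightarrow0
\]
uniformly in $x$. So $\alpha$ is constant.
\end{proof}

\begin{prop}\label{prop-def}
Let $f\in\mathcal F$, and let $\alpha,\beta$ be associated with $Q=d^2f(u)$.
Then $G=df(u)-\alpha\curl u$ belongs to $X^\infty$, and
\begin{equation}\label{def}
\Def G=\beta\Def u\qquad\text{on }\R^3.
\end{equation}
\end{prop}

\begin{proof}
We already know that $df(u)\in X^\infty$. Write \eqref{leib} with $n=2$, and
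subtract $\alpha$ times the corresponding identity for the first integral
$\frac12\HH$. With $Q'=Q-\alpha\HH$, we obtain
\begin{equation}\label{quad}
-2\int\Def G(y):\Theta^\ell(y,y)\,dy+Q'(\LL_u\Theta^\ell)
+\tfrac12d^3f(u)[B(u,u),\cdot,\cdot](\Theta^\ell)=d^2(f\gamma)(\Theta^\ell).
\end{equation}

Let $\Theta\in\NN$. The third term is $o(\ell^3)$ by Proposition
\ref{prop-exp}. The right side is zero in Case I. In Case II we have $f(u)=0$,
so
\[
d^2(f\gamma)=\gamma Q+df\otimes d\gamma+d\gamma\otimes df.
\]
Its value on $\Theta^\ell$ is $o(\ell^3)$ by Proposition \ref{prop-exp} and
\eqref{negl}.

We split the second term of \eqref{quad} by \eqref{freeze}. Since
$\HH\circ\sD_j=0$, the first piece is
$-\sum_ju_j(x)(\nabla_jQ)(\Theta^\ell)$, which is $o(\ell^3)$. For the other
piece we expand
\[
u_\ell=U_1+\ell U_2+\ell^2r_\ell,\qquad U_1(y)=y\cdot\nabla u(x),
\]
where $U_2$ is a quadratic polynomial and $\LL_{r_\ell}\Theta$ is bounded in
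$\mathcal S_2$. By \eqref{apriori}, the remainder contributes
$O(\ell^{2+2\kappa})=o(\ell^3)$. Multiplication by a polynomial preserves the
Fourier support. So the projections of $\LL_{U_1}\Theta$ and $\LL_{U_2}\Theta$
lie in $\DD_2$, and \eqref{exp} applies to them. Hence
\[
Q'(\LL_u\Theta^\ell)=\beta(x)\ell^3E(\LL_{U_1}\Theta)+o(\ell^3)
=2\beta(x)\ell^3\Def u(x):\mathcal R(\Theta)+o(\ell^3),
\]
where $\mathcal R(\Theta)=\int\Theta(y,y)\,dy$. We divide \eqref{quad} by
$\ell^3$ and let $\ell\to0$. This gives
\[
(\Def G-\beta\Def u)(x):\mathcal R(\Theta)=0,\qquad\Theta\in\NN .
\]

It remains to check that $\mathcal R(\NN)$ contains all traceless symmetric
matrices. Let $a\perp k$ be unit vectors, and let $\phi\ne0$ be a real even
function with $\hat\phi\in C_c^\infty$. For small $\varepsilon$, the field
$w=\PP(a\phi(\varepsilon y)\cos(k\cdot y))$ satisfies $w\otimes w\in\DD_2$. It
is even, so it has zero helicity. After normalization,
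$\int w\otimes w\to a\otimes a$ as $\varepsilon\to0$. Thus $\mathcal R$ maps
$\ker\HH$ onto the symmetric matrices. Since $E=\operatorname{tr}\mathcal R$,
the claim follows. Both sides of \eqref{def} are traceless, so they agree.
\end{proof}

\section{Identifying the Invariants by Compatibility and Perturbation}

Equation \eqref{def} does not by itself make $\beta$ constant. For instance,
$u$ could be a sum of two fields with disjoint supports. We show that $\beta$
is constant for generic $u$. Let $j^3u(x)$ be the cubic Taylor polynomial of
$u$ at $x$, viewed as an element of the space of divergence-free polynomial
fields of degree at most three.

\begin{lem}\label{lem-jet}
There is a nonzero polynomial $\rho$ on this space with the following property.
If $G,\beta,u$ are smooth and satisfy \eqref{def}, and $\rho(j^3u(x))\ne0$,
then $\nabla\beta(x)=0$.
\end{lem}

\begin{proof}
We may assume $x=0$. Subtracting $\beta(0)u$ from $G$, we may also assume
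$\beta(0)=0$. The symmetric gradient $e=\beta\Def u$ satisfies the Saint-Venant
equations
\[
\partial_2^2e_{11}+\partial_1^2e_{22}=2\partial_1\partial_2e_{12},\qquad
\partial_2\partial_3e_{11}=\partial_1(\partial_2e_{13}+\partial_3e_{12}-\partial_1e_{23}),
\]
and their cyclic permutations. At the origin, these equations and their first
derivatives form a homogeneous linear system for
$(\nabla\beta,\nabla^2\beta,\nabla^3\beta)(0)$. Its coefficients are linear in
$j^3u(0)$. Let $\rho$ be the sum of the squares of its maximal minors. We need
only one jet for which the system has no nonzero solution.

Take
\[
u=(\lambda_1x_1,\lambda_2x_2,\lambda_3x_3)+\tfrac23(x_2^3,x_3^3,x_1^3),
\qquad(\lambda_1,\lambda_2,\lambda_3)=(1,1,-2).
\]
The entries $12$, $23$, $31$ of $\Def u$ are $x_2^2$, $x_3^2$, $x_1^2$. Denote
derivatives of $\beta$ by subscripts. The system says that
\[
\lambda_1\beta_{22}+\lambda_2\beta_{11}=4\beta_1(0)x_2+O(|x|^2),\qquad
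\lambda_1\beta_{23}=2\beta_2(0)x_1+O(|x|^2),
\]
together with the cyclic permutations of these relations.

At the origin, the second family gives $\beta_{ij}=\beta_{iij}=0$ for $i\ne j$.
The first family says that the three numbers $\beta_{ii}/\lambda_i$ have
vanishing pairwise sums, so $\beta_{ii}=0$. Differentiating the first relation
in $x_1$ gives $\beta_{111}=0$, and cyclically $\beta_{iii}=0$. Differentiating
it in $x_2$ then gives $\beta_1=0$, and cyclically $\nabla\beta=0$. Finally,
the second relation gives $\beta_{123}=0$.
\end{proof}

We call $u\in X^\infty$ \emph{generic} if $\Def u$ vanishes nowhere and
$\rho(j^3u(x))\ne0$ for almost every $x$.

\begin{lem}\label{lem-dense}
Generic fields are dense in $X^s$. In Case II, the generic fields on $\Sigma$
are dense in $\Sigma$.
\end{lem}

\begin{proof}
Given $u\in X^\infty$, put
\[
u^t=u+\sum_it_i\curl(e^{-|x|^2}P_i),
\]
where the $P_i$ form a basis of the polynomial fields of degree at most four.
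For every $x$, the map $t\mapsto j^3u^t(x)$ is a submersion onto the space of
divergence-free jets. So the set $\{(x,t):\Def u^t(x)=0\}$ is a submanifold of
codimension five. Since $5>3$, its projection to the $t$ variables has measure
zero. For each $x$, the set of $t$ with $\rho(j^3u^t(x))=0$ also has measure
zero. By Fubini's theorem, $u^t$ is generic for almost every $t$.

In Case II, smooth fields are dense in $\Sigma$, as one sees by applying $\pi$
to smooth approximations. Let $u\in\Sigma\cap X^\infty$. The field $dF(u)$ is a
nonzero element of $X^\infty$, so its curl is nonzero on an open set. Hence
there are divergence-free $z',z''\in C_c^\infty$ with disjoint supports such
that $dF(u)[z']\ne0$ and $dF(u)[z'']\ne0$.

We add these two directions to the family $u^t$. The small parameters with
$F(u^t)=0$ form a smooth hypersurface $\Pi$, to which both new directions are
transverse. At each $x$, one of $z',z''$ has zero jet. So $t\mapsto j^3u^t(x)$
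is still a submersion when restricted to $\Pi$, and the previous argument
applies on $\Pi$.
\end{proof}

\begin{lem}\label{lem-conn}
The map $(E,\HH):X^s\setminus\{0\}\to(0,\infty)\times\R$ is a surjective
submersion with connected fibres.
\end{lem}

\begin{proof}
The fields $u$ and $\curl u$ are linearly independent for $u\neq0$, since an
eigenfield of $\curl$ has Fourier support of measure zero. So the map is a
submersion.

Let $e>0$ and $h\in\R$. Choose fields $w_\pm$ with $\curl w_\pm=\pm Dw_\pm$ and
$E(w_\pm)=1$, whose Fourier transforms have compact support in
$\{|\xi|>|h|/e\}$. They are orthogonal for both $E$ and $\HH$, and
$\pm\HH(w_\pm)>|h|/e$. Thus some combination $w$ of them has $E(w)=e$ and
$\HH(w)=h$.

If $u$ and $v$ lie in the same fibre, we can also choose $w_\pm$ orthogonal to
$u$, $v$, $\curl u$ and $\curl v$. The arcs $u\cos t+w\sin t$ and
$v\cos t+w\sin t$ then stay in the fibre and join $u$ and $v$ to $w$.
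\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Let $u\in\mathcal V$ be generic, with $u\in\Sigma$ in Case II, and let
$f\in\mathcal F$. By \eqref{def},
\[
\beta=\frac{\Def G:\Def u}{|\Def u|^2}
\]
is smooth on $\R^3$. By Lemma \ref{lem-jet}, $\nabla\beta=0$ almost everywhere,
so $\beta$ is constant. Then $G-\beta u$ has zero symmetric gradient and lies
in $L^2$, so it vanishes. We conclude that
\[
df(u)=\alpha\curl u+\beta u .
\]

In Case II this is \eqref{span} at $u$. In Case I we let $\varphi$ tend to the
Dirac mass. Then $dF_\varphi(u)\to dF(u)$ weakly, and \eqref{span} follows at
$u$. Since $u$ and $\curl u$ are linearly independent, \eqref{span} is a closed
condition on $X^s\setminus\{0\}$. By Lemma \ref{lem-dense} it holds on all of
$\mathcal U$, respectively $\Sigma$.

By Lemma \ref{lem-conn}, we can use $(E,\HH,y)$ as local coordinates, with $y$
in a Hilbert space. In Theorem \ref{thm1} we have $d_yF=0$. So $F$ is locally a
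function of $(E,\HH)$, and globally so if $\mathcal U=X^s\setminus\{0\}$,
because the fibres are connected.

In Theorem \ref{thm2} we have $d_yF=0$ and $dF\ne0$ on $\Sigma$. So $\Sigma$ is
locally a graph expressing one of $E,\HH$ as a function of the other and of
$y$, and this function does not depend on $y$. The intersection of $\Sigma$
with a fibre is therefore open and closed in that fibre. Hence it is empty or
the whole fibre.
\end{proof}

\section{Trapping Regions and Lyapunov Functionals}

Viscosity distinguishes energy from helicity, because the dissipation of
helicity has no sign. To use this, choose fields $W_N^\pm$ with
\[
\curl W_N^\pm=\pm DW_N^\pm,\qquad\|W_N^\pm\|_{L^2}=1,
\]
whose Fourier transforms are supported in the unit balls around $Ne_3$ and
$-Ne_3$. For $u\in X^\infty$ put $u_N=u+N^{-1}W_N^\pm$. By Bernstein's
inequality, and since $s<1$, we have $u_N\to u$ in $X^s$ and
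\begin{equation}\label{packet}
\begin{gathered}
\HH(u_N,\Delta u_N)=\mp N+O(1),\qquad E(u_N,\Delta u_N)=O(1),\\
\|B(u_N,u_N)\|_{H^s}=O(N^s).
\end{gathered}
\end{equation}
These estimates persist if a bounded multiple of a fixed $z\in X^\infty$ is
added to $u_N$.

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) For $u\in\Sigma\cap X^\infty$ and every $\nu>0$, we have
\[
dF(u)\big[\nu\Delta u-\tfrac12B(u,u)\big]\le0 .
\]
Letting $\nu\to0$ gives $dF(u)[B(u,u)]\ge0$. Since $F$ is even, the same
inequality at $-u$ gives the opposite sign. So \eqref{FI} holds on
$\Sigma\cap X^\infty$, and $dF(u)[\Delta u]\le0$ there. By Theorem \ref{thm2},
\[
dF(u)=\alpha(u)\curl u+\beta(u)u\qquad\text{on }\Sigma,
\]
with $\alpha$ and $\beta$ continuous.

We apply the inequality $dF(v)[\Delta v]\le0$ to $v=\pi u_N\in\Sigma$. By
\eqref{packet}, with both signs, $\alpha(u)=0$. By density $\alpha=0$ on
$\Sigma$. The same inequality then gives $\beta\ge0$, and $\beta>0$ because
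$dF\ne0$.

Thus $E$ is locally constant on $\Sigma$, and $\Sigma$ is a union of spheres
$\{E=c\}$. Along each ray from the origin, $F$ has positive derivative at every
zero, so it has at most one zero. Hence $\Sigma$ is a single sphere, and
$\{F\le0\}=\{0<E\le c\}$.

(ii) Write $P=\sum_{j\le d}P_j$, with $P_j$ homogeneous of degree $j$ and
$P_d\ne0$. Since $P$ is bounded below, $d$ is even and $P_d\ge0$. The
hypothesis gives
\begin{equation}\label{lyap}
dP(u)\big[\Delta u-\tfrac12B(u,u)\big]\le0,\qquad u\in X^\infty .
\end{equation}
We replace $u$ by $Au$ and let $A\to\pm\infty$. The coefficient of the odd
power $A^{d+1}$ must vanish, so $P_d$ is a first integral. By Theorem
\ref{thm1}, $P_d=\Phi(E,\HH)$. The coefficient of $A^d$ then gives
\[
dP_d(u)[\Delta u]\le\tfrac12dP_{d-1}(u)[B(u,u)].
\]
Evaluate this at $u_N$, with $u\ne0$. By \eqref{packet}, the left side is
$\mp2N\big(\partial_\HH\Phi+o(1)\big)$ and the right side is $O(N^s)$. Hence
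$\partial_\HH\Phi=0$. By homogeneity, $P_d=cE^{d/2}$ with $c>0$.

Now let $s=\frac12$, and put $P^\lambda(u)=P(u_\lambda)$ for $\lambda\ge1$. By
scaling, each $P^\lambda$ satisfies \eqref{lyap} and has the same lower bound
as $P$. Moreover
\[
\|u_\lambda\|_{H^{1/2}}^2\le\lambda^{-1}\|u\|_{L^2}^2+\|u\|_{\dot H^{1/2}}^2 .
\]
So the multilinear forms defining $P^\lambda$ are uniformly bounded. By
separability, every sequence $\lambda\to\infty$ has a subsequence along which
they converge pointwise.

The limit polynomial is bounded below and satisfies \eqref{lyap}. Its
multilinear forms are bounded by the $\dot H^{\frac12}$ norm alone. If it were
not constant, its leading part would be $cE^m$ by what we have just proved.
This is impossible, since $E$ is not bounded by the $\dot H^{\frac12}$ norm.
The limit is therefore the constant $P(0)$, and $P(u_\lambda)\to P(0)$.

Any critical norm of $u_\lambda$ is independent of $\lambda$, and $u$ is
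arbitrary. So the set $\{P\le P(0)+1\}$ is unbounded in every critical norm.
\end{proof}

\end{document}
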